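\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\setlist[enumerate]{label=(\arabic*)}

\DeclareMathOperator{\Ham}{Ham}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
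\newcommand{\rmd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}

\title[A Converse to the Characteristic Leaf Correspondence]{A Converse to the Characteristic Leaf Correspondence for Contact Dual Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Blaga, Salazar, Tortorella and Vizman, the two legs of a full contact dual pair with connected fibers have the same leaf space and anti-isomorphic transverse structures. We strengthen this to a necessary and sufficient condition. Two Jacobi manifolds of positive dimension are the legs of such a dual pair if and only if, after stabilization, their Hamiltonian pseudogroups are anti-equivalent. Every anti-equivalence comes from a dual pair. For regular Jacobi manifolds the criterion reduces to the holonomy of the foliation, lifted to the line bundle. When one leg is a point there is exactly one further obstruction, which we determine. The criterion also holds in the real analytic and holomorphic categories, and for symplectic dual pairs of Poisson manifolds of dimension at least two.
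\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weinstein~\cite{We} showed that the two legs of a full symplectic dual pair with connected fibers have the same leaf space and anti-isomorphic transverse structures. Blaga, Salazar, Tortorella and Vizman~\cite{BSTV} carried dual pairs over to contact and Jacobi geometry and proved the corresponding theorem there. Theorems of this kind say what two manifolds have in common once a dual pair between them is given. This paper decides when the dual pair exists.

\medskip
{\bf The leaf correspondence.}
Call two Jacobi manifolds $M_1$ and $M_2$ \emph{dual} if there is a contact dual pair
\[
\begin{tikzcd}
M_1&M\arrow[l,swap,"\varphi_1"]\arrow[r,"\varphi_2"]&M_2
\end{tikzcd}
\]
in which $\varphi_1$ and $\varphi_2$ are surjective submersions with connected fibers. The Characteristic Leaf Correspondence \cite[Theorems 5.4, 5.5 and 5.14]{BSTV} then gives a bijection between the characteristic leaves of $M_1$ and those of $M_2$. Corresponding leaves are both contact or both locally conformal symplectic (l.c.s.), and their transverse structures are anti-isomorphic. Schnitzer and Tortorella \cite[Theorem C]{ST} extended these conclusions to weak dual pairs of Dirac--Jacobi manifolds.

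These conditions are not sufficient. The contact manifolds $\bbR^3$ and $\bbP(T^*\bbR^2)$ satisfy them, but they are not dual, because only the first is coorientable. What is missing is the way in which the transverse structures are carried along the leaves.

\medskip
{\bf A complete invariant.}
The local Hamiltonian flows of a Jacobi manifold $M$ generate a pseudogroup $\Ham(M)$, whose orbits are the leaves. To compare manifolds of different dimensions we use the \emph{stabilization} $M^{[k]}$, obtained by multiplying the Poissonization of $M$ by $T^*\bbR^k$. Our main result (Theorems~\ref{thm:direct} and~\ref{thm:converse}) is the following.
\begin{quote}
\itshape
Two Jacobi manifolds $M_1$ and $M_2$ of positive dimension are dual if and only if, for some $k$ and $l$, there are local anti-isomorphisms $\psi_a$ from $M_1^{[k]}$ to $M_2^{[l]}$ whose domains cover $M_1^{[k]}$, whose images cover $M_2^{[l]}$, and whose transition maps $\psi_a\psi_b^{-1}$ and $\psi_b^{-1}\psi_a$ are all Hamiltonian.
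\end{quote}
Such a family is an equivalence of pseudogroups in the sense of Haefliger~\cite{Ha}. Every such equivalence is induced by a dual pair. No integrability, regularity or compactness is assumed.

For regular Jacobi manifolds the criterion is explicit (Theorem~\ref{thm:regular}). It involves only the type of the leaves and the holonomy pseudogroup of the foliation, acting on the line bundle or on its orientations. In particular, two connected l.c.s.\ manifolds of positive dimension are dual exactly when they have the same monodromy group in $\bbR^\times$.

The hypothesis on the dimensions cannot be dropped, and Theorem~\ref{thm:point} settles the remaining case. A Jacobi manifold is dual to a point exactly when it is connected and symplectic, and its symplectic class is Poincar\'e dual to an embedded submanifold with locally constant real weights. This holds for every product form on $S^2\times S^2$, and it fails on $\bbC\bbP^1\times\bbC\bbP^2$ when the ratio of the areas is irrational.

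The same proofs give analytic and holomorphic versions, as well as a converse to Weinstein's theorem (Theorem~\ref{thm:categories}). The dual pairs that we construct are not compact and in general not complete. So we do not classify Jacobi manifolds up to Morita equivalence in the sense of Xu~\cite{Xu}, which is a finer relation.

\medskip
{\bf Earlier work.}
Holonomy was introduced in Poisson geometry by Ginzburg and Golubev~\cite{GG} and by Fernandes~\cite{Fe}. The closest precedent for our theorem is due to Garmendia and Zambon~\cite{GZ}. Their results imply that the singular foliations underlying a full symplectic dual pair with connected fibers have Morita equivalent holonomy groupoids. They also prove a converse at the level of foliations, for projective foliations and under a Hausdorff assumption. That converse does not produce a dual pair, and the example above shows that the foliation alone cannot detect contact duality.

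Our local arguments adapt known ones. Lagrangian bisections and the method of characteristics are used as in~\cite{We,CDW}, and local dual pairs come from~\cite{We,CM,FM}. The main difficulty is global: the local dual pairs do not glue to a Hausdorff manifold in any natural way. We take countably many copies of them and reglue these along slits, as in the classical construction of Riemann surfaces.

\medskip
{\bf Structure of the paper.}
Section~\ref{sec:review} fixes the notation. Section~\ref{sec:ham} introduces Hamiltonian pseudogroups and relates them to germs of dual pairs. Section~\ref{sec:gluing} proves the gluing theorem, and Section~\ref{sec:main} proves the main result. Section~\ref{sec:examples} treats regular Jacobi manifolds and dimension zero. Appendix~\ref{app} contains a lemma of linear algebra.

\section{A Review of Contact Dual Pairs}\label{sec:review}

This section recalls the homogeneous description of contact dual pairs and defines stabilization. Manifolds are Hausdorff, second countable and of pure dimension. References to~\cite{BSTV} follow the numbering of the arXiv version.

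\subsection{Poissonization}

We abbreviate a Jacobi manifold $(M,L,\{-,-\})$ to $M$, and we write $\wt M=L^*\setminus M$ for its Poissonization \cite[Appendix B]{BSTV}. This is a Poisson manifold and a principal $\bbR^\times$-bundle over $M$, with Euler vector field $Z$. Sections of $L$ are the same as functions on $\wt M$ that are \emph{homogeneous} (always of degree one). Their differentials span $T^*\wt M$. Jacobi morphisms are the same as equivariant Poisson maps. The manifold $M$ is contact exactly when $\wt M$ is symplectic. In that case the symplectic form satisfies $\omega=\rmd\iota_Z\omega$, and $\ker\iota_Z\omega$ is the preimage of the contact distribution $\calH$.

A \emph{local isomorphism} (resp.\ \emph{anti-isomorphism}) from $M_1$ to $M_2$ is an equivariant diffeomorphism $\wt U_1\to\wt U_2$, with $U_i\subset M_i$ open, that preserves (resp.\ reverses) the bracket. We use the same letter for the underlying map, and we speak of germs at points of $U_1$. A germ includes the action on the line bundles.

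Consider Jacobi morphisms from a contact manifold $(X,\calH)$ to $M_1$ and $M_2$, with underlying maps $\varphi_i$ and Poissonizations $\wt\varphi_i$. They form a \emph{contact dual pair} \cite[Definition 3.1]{BSTV} if three conditions hold: $\calH$ is transverse to both $\ker T\varphi_i$; sections pulled back from $M_1$ commute with sections pulled back from $M_2$; and the spaces $\calH\cap\ker T\varphi_i$ are each other's orthogonal for the curvature form of $\calH$. By \cite[Proposition 4.8]{BSTV}, these conditions together are equivalent to
\begin{equation}\label{eq:dual}
\ker T\wt\varphi_1=(\ker T\wt\varphi_2)^{\perp\omega}.
\end{equation}
From now on, a \emph{dual pair} is a contact dual pair in which $\varphi_1$ and $\varphi_2$ are submersions. It is \emph{full} if both are surjective. Since $\wt X=X\times_{M_i}\wt M_i$, the fibers of $\wt\varphi_i$ are copies of the fibers of $\varphi_i$. Those of $\varphi_1$ have dimension $\dim M_2+1$, and those of $\varphi_2$ have dimension $\dim M_1+1$. We write
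\[
x\sim_i x'\quad\text{if $x$ and $x'$ lie in the same connected component of a fiber of $\varphi_i$.}
\]
This is an open condition on $(x,x')\in X\times_{M_i}X$, as one sees by covering a path with submersion charts.

Let $\lambda_t$ be a time-dependent local section of $L_2$ with Hamiltonian flow $h_t$, and let $\hat h_t$ be the Hamiltonian flow of $\wt\varphi_2^*\lambda_t$. Then
\begin{equation}\label{eq:flows}
\wt\varphi_1\circ\hat h_t=\wt\varphi_1,\qquad \wt\varphi_2\circ\hat h_t=h_t\circ\wt\varphi_2 .
\end{equation}
By~\eqref{eq:dual}, the Hamiltonian vector fields of the functions $\wt\varphi_2^*\lambda$ span $\ker T\wt\varphi_1$. So compositions of the flows $\hat h_t$ act transitively on each $\sim_1$-class. The same holds with the indices exchanged.

An \emph{isomorphism} of dual pairs between $M_1$ and $M_2$ is an equivariant symplectomorphism that commutes with $\wt\varphi_1$ and $\wt\varphi_2$. A \emph{local automorphism} of the dual pair $X$ is an isomorphism between two of its open subsets.

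\subsection{Stabilization}

Let $\bbR^\times$ act on $T^*\bbR^k$ by scaling the covectors. The \emph{stabilization} $M^{[k]}$ is the Jacobi manifold with Poissonization $\wt M\times T^*\bbR^k$, where the action is diagonal. It has dimension $\dim M+2k$. The projection $M^{[k]}\to M$ is a Jacobi morphism with fibers $\bbR^{2k}$, and the leaves of $M^{[k]}$ are the preimages of the leaves of $M$.

If $X$ is a dual pair between $M_1$ and $M_2$, then $\wt X\times T^*\bbR^k\times T^*\bbR^l$, with the obvious maps, satisfies~\eqref{eq:dual}. This defines a dual pair $X^{[k,l]}$ between $M_1^{[k]}$ and $M_2^{[l]}$. Fullness and connectedness of fibers pass from $X$ to $X^{[k,l]}$.

\section{Hamiltonian Pseudogroups}\label{sec:ham}

This section defines the invariant and studies its local relation to dual pairs. Throughout, $N_1$ and $N_2$ are Jacobi manifolds of the same dimension $n$.

\subsection{Anti-equivalences}

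\begin{definition}
Let $\lambda_t$ be a section of $L$ that is defined and smooth on an open subset of $M\times[0,1]$. Its Hamiltonian flow on $\wt M$ consists of local isomorphisms from $M$ to itself. We denote by $\Ham(M)$ the groupoid generated by the germs of all such flows. A local isomorphism is \emph{Hamiltonian} if all its germs lie in $\Ham(M)$. These maps form the \emph{Hamiltonian pseudogroup} of $M$.
\end{definition}

The orbits of $\Ham(M)$ are the characteristic leaves, and every germ in $\Ham(M)$ has a Hamiltonian representative. We write $\Ham_i=\Ham(N_i)$. A product of sets of germs means the set of all compositions that are defined.

\begin{definition}\label{def:equiv}
An \emph{anti-equivalence} from $N_1$ to $N_2$ is a set $\calE$ of germs of local anti-isomorphisms such that:
\begin{enumerate}
\item every point of $N_1$ is a source and every point of $N_2$ is a target of an element of $\calE$;
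\item every element of $\calE$ has a representative all of whose germs lie in $\calE$;
\item $\Ham_2\calE\Ham_1\subset\calE$, $\ \calE\calE^{-1}\subset\Ham_2$ and $\calE^{-1}\calE\subset\Ham_1$.
\end{enumerate}
An \emph{atlas} is a family of local anti-isomorphisms $\psi_a$ whose domains cover $N_1$, whose images cover $N_2$, and for which all $\psi_a\psi_b^{-1}$ and $\psi_b^{-1}\psi_a$ are Hamiltonian.
\end{definition}

Every anti-equivalence contains the germs of an atlas. The converse holds too.

\begin{lemma}\label{lem:atlas}
Two anti-equivalences that share a germ with source in each leaf of $N_1$ are equal. The germs of an atlas lie in a unique anti-equivalence.
\end{lemma}

\begin{proof}
If $\psi\in\calE$, then the elements of $\calE$ with source in the same leaf as the source of $\psi$ form the set $\Ham_2\psi\Ham_1$. This gives the first statement and the uniqueness in the second.

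Let $\calA$ be the set of germs of an atlas, and let $h$ be a germ of a Hamiltonian flow on $N_1$. Subdivide time so that $h=h_r\cdots h_1$, where the trajectory defining $h_j$ stays in the domain of some $\psi_{a_j}$. An anti-isomorphism carries the flow of $\lambda_t$ to the flow of minus its push-forward, so $\psi_{a_j}h_j\psi_{a_j}^{-1}\in\Ham_2$. Since the transition maps are Hamiltonian, it follows that $\calA\Ham_1\calA^{-1}\subset\Ham_2$. Hence $\calA\Ham_1\subset\Ham_2\calA$, and equality holds by symmetry. The set $\calE=\Ham_2\calA=\calA\Ham_1$ satisfies Definition~\ref{def:equiv}.
\end{proof}

\subsection{Legendrian Bisections}

Let $X$ be a dual pair between $N_1$ and $N_2$, so that $\dim X=2n+1$. A \emph{Legendrian bisection} is a Legendrian submanifold $\Lambda\subset X$ on which $\varphi_1$ and $\varphi_2$ are open embeddings. Its preimage $\wt\Lambda\subset\wt X$ is Lagrangian, and it \emph{induces} the equivariant diffeomorphism
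\[
\psi_\Lambda=\wt\varphi_2\circ(\wt\varphi_1|_{\wt\Lambda})^{-1}.
\]
A Lagrangian complement of a subspace is also a complement of its orthogonal. So a Legendrian submanifold that is transverse at $x$ to the fiber of $\varphi_1$ is a bisection near $x$. By~\eqref{eq:flows}, the flow $\hat h_t$ carries a bisection inducing $\psi$ to a bisection inducing $h_t\psi$.

\begin{proposition}\label{prop:bisections}
\leavevmode
\begin{enumerate}
\item Every $\psi_\Lambda$ is a local anti-isomorphism.
\item Every point of $X$ lies on a Legendrian bisection.
\item Let $\Lambda\ni x$ and $\Lambda'\ni x'$ be Legendrian bisections. If $x\sim_1x'$, then the germ of $\psi_{\Lambda'}\psi_\Lambda^{-1}$ at $\varphi_2(x)$ lies in $\Ham_2$. If $x\sim_2x'$, then the germ of $\psi_{\Lambda'}^{-1}\psi_\Lambda$ at $\varphi_1(x)$ lies in $\Ham_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $\psi=\psi_\Lambda$. For local functions $f,g$ on $\wt N_2$, the functions $\wt\varphi_2^*f-\wt\varphi_1^*\psi^*f$ and $\wt\varphi_2^*g-\wt\varphi_1^*\psi^*g$ vanish on the Lagrangian $\wt\Lambda$. So does their bracket, which is $\wt\varphi_2^*\{f,g\}+\wt\varphi_1^*\{\psi^*f,\psi^*g\}$. Hence $\psi^*\{f,g\}=-\{\psi^*f,\psi^*g\}$.

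(2) Choose Darboux coordinates $(u,z)\in\bbR\times E$ centered at $x$, with contact form $\rmd u+\frac12\Omega(z,\rmd z)$, where $(E,\Omega)$ is a symplectic vector space identified with $\calH_x$. Every Lagrangian subspace $\ell\subset E$ is a Legendrian submanifold in these coordinates. It is a bisection near $x$ if it is a complement of the $n$-dimensional space $V=\calH_x\cap\ker T_x\varphi_1$. Such an $\ell$ exists by Lemma~\ref{lem:linear}.

(3) By symmetry it suffices to prove the first assertion. Consider first a smooth family of bisections $\Lambda_t$, $t\in[0,1]$, all of which project onto the same neighborhood of $m=\varphi_1(x)$. Let $\sigma_t$ be the equivariant section of $\wt\varphi_1$ with image $\wt\Lambda_t$, and put $\psi_t=\wt\varphi_2\sigma_t$. The velocity $v_t=\dot\sigma_t$ lies in $\ker T\wt\varphi_1$. By~\eqref{eq:dual}, $\iota_{v_t}\omega=\wt\varphi_2^*\beta_t$ at the points of $\wt\Lambda_t$, for a unique homogeneous $1$-form $\beta_t$ on the image of $\psi_t$. Now
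\[
0=\tfrac{\rmd}{\rmd t}\sigma_t^*\omega=\rmd(\psi_t^*\beta_t),
\]
so $\beta_t$ is closed, and $\beta_t=\rmd\iota_Z\beta_t$ by homogeneity. Thus $v_t$ is the Hamiltonian vector field of $\wt\varphi_2^*\lambda_t$, where $\lambda_t=\pm\iota_Z\beta_t$. Projecting, we find that $\psi_t\psi_0^{-1}$ is the Hamiltonian flow of $\lambda_t$.

In the general case, move $\Lambda$ by the flows~\eqref{eq:flows} until it passes through $x'$. This changes $\psi_\Lambda$ by an element of $\Ham_2$, so we may assume that $x=x'$. It remains to join the germs of $\Lambda$ and $\Lambda'$ at $x$ by a piecewise smooth family of bisections through $x$. In the coordinates of (2), write
\[
\Lambda=\{(u(v),v+g(v)):v\in\ell\},\qquad \ell=T_x\Lambda,\quad g(v)=O(|v|^2).
\]
The Legendrian condition gives $u(v)=O(|v|^3)$. The submanifolds $\{(\epsilon^{-2}u(\epsilon v),v+\epsilon^{-1}g(\epsilon v))\}$ are Legendrian and tangent to $\ell$ at $x$. They depend smoothly on $\epsilon\in[0,1]$, and they join $\Lambda$ to $\ell$. In the same way $\Lambda'$ is joined to $\ell'=T_x\Lambda'$. Finally, Lemma~\ref{lem:linear} joins $\ell$ to $\ell'$ through Lagrangian complements of $V$.
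\end{proof}

The next proposition says that a germ of a dual pair can be recovered from the anti-isomorphism that it induces.

\begin{proposition}\label{prop:local}
\leavevmode
\begin{enumerate}
\item Every germ of a local anti-isomorphism from $N_1$ to $N_2$ is induced by a Legendrian bisection of some dual pair between $N_1$ and $N_2$.
\item Let $X$ and $X'$ be dual pairs between $N_1$ and $N_2$. Suppose that Legendrian bisections through $x\in X$ and $x'\in X'$ induce the same germ at $\varphi_1(x)=\varphi_1'(x')$. Then there is an isomorphism between neighborhoods of $x$ and $x'$ that maps $x$ to $x'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use the following result, which is the case of a flat spray in \cite{CM} and \cite[Main Theorem]{FM}; the formula goes back to~\cite{We}. Let $\pi$ be a Poisson structure on an open set $P\subset\bbR^{n+1}$, and let $g_a^t$ be the Hamiltonian flow of the linear function $\sum_ja_jp^j$. For one choice of sign, the form
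\begin{equation}\label{eq:spray}
\omega=\pm\sum_j\int_0^1\rmd\big(p^j\circ g^t_a\big)\wedge\rmd a_j\;\rmd t
\end{equation}
is symplectic near $P\times\{0\}\subset P\times\bbR^{n+1}$. There the maps $(p,a)\mapsto p$ and $(p,a)\mapsto g^1_a(p)$ form a symplectic dual pair between $(P,\pi)$ and $(P,-\pi)$.

Let $\psi$ represent the given germ on a small open set $U$. Take coordinates $u^1,\dots,u^n$ on $U$ and a nowhere zero homogeneous function $\tau$ on $\wt U$. The homogeneous functions $\tau,\tau u^1,\dots,\tau u^n$ identify $\wt U$ with an open set $P\subset\bbR^{n+1}$. Let $\bbR^\times$ act on $p$ and fix $a$. The flows $g_a^t$ are equivariant, so $\omega$ is homogeneous, both maps are equivariant, and the neighborhood can be taken invariant. The submanifold $P\times\{0\}$ is Lagrangian and induces the identity. Now compose the second map with $\psi$.

(2) Let $\sigma$ and $\sigma'$ be the equivariant sections of $\wt\varphi_1$ and $\wt\varphi_1'$ given by the bisections, so that $\wt\varphi_2\sigma=\wt\varphi_2'\sigma'$. Choose homogeneous functions $f^0,\dots,f^n$ on $\wt N_2$ with independent differentials over $\varphi_2(x)$. For small $a\in\bbR^{n+1}$, let $G_t(p,a)$ be the image of $\sigma(p)$ under the time $t$ flow of $\sum_ja_j\wt\varphi_2^*f^j$. Define $G'_t$ in the same way. By~\eqref{eq:flows}, $\wt\varphi_iG_t=\wt\varphi_i'G_t'$ for $i=1,2$. Cartan's formula gives
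\[
\tfrac{\rmd}{\rmd t}G_t^*\omega=\pm\sum_j\rmd a_j\wedge\rmd(f^j\circ\wt\varphi_2\circ G_t)=\tfrac{\rmd}{\rmd t}G_t'^*\omega'.
\]
Both pull-backs vanish at $t=0$, so $G_1^*\omega=G_1'^*\omega'$. The Hamiltonian vector fields of the $\wt\varphi_2^*f^j$ form a frame of $\ker T\wt\varphi_1$. Hence $G_1$, and likewise $G_1'$, is an equivariant diffeomorphism near $a=0$. The required isomorphism is $G_1'G_1^{-1}$.
\end{proof}

\section{Gluing Contact Dual Pairs}\label{sec:gluing}

This section assembles local dual pairs into a single one with connected fibers. No cocycle condition is imposed on the identifications between the pieces.

Let $X$ be a disjoint union of dual pairs between $M_1$ and $M_2$, possibly uncountably many, and assume that both maps $\varphi_i:X\to M_i$ are surjective. A \emph{chain over $M_i$} is a finite sequence in $X$ in which consecutive points are related either by $\sim_i$ or by a local automorphism of $X$. We call $X$ \emph{linked over $M_i$} if any two points with the same image in $M_i$ are joined by a chain.

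\begin{theorem}[\textbf{Gluing}]\label{thm:gluing}
Let $M_1$ and $M_2$ have positive dimension, let $I\subset\{1,2\}$, and let $X$ be linked over $M_i$ for $i\in I$. Then there is a full dual pair $M$ between $M_1$ and $M_2$ such that:
\begin{enumerate}
\item every point of $M$ has a neighborhood isomorphic to an open subset of $X$;
\item the map $M\to M_i$ has connected fibers for $i\in I$.
\end{enumerate}
\end{theorem}

The hypothesis on the dimensions is used only to ensure that the fibers of $\varphi_1$ and $\varphi_2$ have dimension at least two. We prepare the proof with two lemmas.

A \emph{slit} is a compact subset $K$ of an embedded hypersurface $H\subset X$ with the following two properties. First, $H$ is transverse to the fibers of $\varphi_1$ and $\varphi_2$. Second, for $i=1,2$, the set $K$ contains no nonempty compact open subset of a fiber of $\varphi_i|_H$. We write $K^\circ$ for the interior of $K$ in $H$. A local automorphism defined near $K$ carries $K$ to a slit.

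\begin{lemma}\label{lem:separation}
Let $C$ be the union of a locally finite family of pairwise disjoint slits $K_a\subset H_a$. Let $F$ be a component of a fiber of $\varphi_1$ or $\varphi_2$. Then $F\setminus C$ is connected, open and dense in $F$.
\end{lemma}

\begin{proof}
Openness and density are clear. Let $\chi$ be a locally constant function on $F\setminus C$. Fix $a$, and put
\[
H^*=(H_a\cap F)\setminus\bigcup_{b\ne a}K_b .
\]
This is an open subset of $H_a\cap F$ that contains $K_a\cap F$. Near a point $z\in H^*$, the function $\chi$ is constant on each of the two sides of $H^*$ in $F$. Call $z$ a jump point if the two values differ. The set of jump points is open and closed in $H^*$, and it lies in the compact set $K_a\cap F$. It is therefore a compact open subset of $H_a\cap F$ contained in $K_a$, so it is empty. As this holds for every $a$, the function $\chi$ extends to a locally constant function on $F$. Hence $\chi$ is constant.
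\end{proof}

\begin{lemma}\label{lem:slits}
Let $y:X\to\bbR$ be a function with no critical point on any fiber of $\varphi_1$ or $\varphi_2$. Every $x\in X$ has arbitrarily small compact neighborhoods $B$ for which there are an open neighborhood $W$ of $x$ and an open interval $J\ni y(x)$ with the following properties. For every $c\in J$:
\begin{enumerate}
\item $K=B\cap y^{-1}(c)$ is a slit in $y^{-1}(c)$;
\item for $i=1,2$, every point of $W$ is $\sim_i$-related to a point of $K^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(\varphi_i,y)$ is a submersion with fibers of positive dimension. For each $i$, choose a chart around $x$ in which it is a coordinate projection, and let $B$ lie in both charts. A Euclidean space of positive dimension has no nonempty compact open subset, which gives (1). Let $W_i\subset B$ be an open cube around $x$ in the $i$-th chart. Then (2) holds with $W=W_1\cap W_2$ and $J=y(W_1)\cap y(W_2)$.
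\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
\emph{Step 1: reductions.}
If $x$ and $x'$ are joined by a chain over $M_i$, then all nearby pairs in $X\times_{M_i}X$ are joined by chains that pass through the same finitely many pieces of $X$. To see this, use local sections of $\varphi_i$ and the openness of $\sim_i$. Start with a countable union of pieces $X_0$ that maps onto $M_1$ and onto $M_2$. By the Lindel\"of property there is a countable union of pieces $X_1\supset X_0$ that contains a chain for every pair in $X_0\times_{M_i}X_0$, $i\in I$. Repeat this, and replace $X$ by $\bigcup_rX_r$. So we may assume that $X$ is second countable.

Near each point there is a function with no critical point on the fibers of $\varphi_1$ or $\varphi_2$. Replace $X$ by the disjoint union of a countable cover by domains of such functions. The new $X$ is still linked, because the identifications of overlaps are local automorphisms. So we may assume that there is a function $y$ as in Lemma~\ref{lem:slits}.

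\emph{Step 2: slits that meet all fiber components.}
Using an exhaustion of $X$ by compact sets, choose countably many triples $(B_a,W_a,J_a)$ as in Lemma~\ref{lem:slits} such that the $W_a$ cover $X$ and the $B_a$ are locally finite. Choose numbers $c_{a,0},c_{a,1}\in J_a$, all of them distinct. The slits
\[
K_{a,e}=B_a\cap y^{-1}(c_{a,e}),\qquad e=0,1,
\]
are pairwise disjoint and locally finite. Let $C$ be their union. For each $e$, every component of every fiber of $\varphi_1$ or $\varphi_2$ meets some $K_{a,e}^\circ$.

\emph{Step 3: slits that record the local automorphisms.}
Consider the pairs $(f,K)$ in which $f$ is a local automorphism and $K$ is a slit that lies in a level set of $y$ and in the domain of $f$, with $K\cap C=f(K)\cap C=\emptyset$. Put
\[
R_i(f,K)=\{(x,x'):\ x\sim_iz\text{ and }f(z)\sim_ix'\text{ for some }z\in K^\circ\}.
\]
This set is open in $X\times_{M_i}X$, because $\varphi_i|_{K^\circ}$ is a submersion.

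Suppose that $x\sim_iz$ and $f(z)\sim_ix'$ for some local automorphism $f$ and some $z$. Since $C$ is closed and nowhere dense in each fiber, we can move $z$ slightly in its fiber so that neither $z$ nor $f(z)$ lies in $C$. Lemma~\ref{lem:slits} then gives a slit $K$ with $(x,x')\in R_i(f,K)$. By the Lindel\"of property, there is a sequence $(f_j,K_j)$, $j\in\bbN$, such that for $i=1,2$ every such pair $(x,x')$ lies in some $R_i(f_j,K_j)$.

\emph{Step 4: cutting and regluing.}
In $X\times\bbN$ consider the following slits $K_b$, each with a local automorphism $f_b$ defined near it:
\begin{itemize}
\item the slits $K_{a,e}\times\{r\}$ with $r\equiv e\pmod 2$, where $f_b(x,r)=(x,r+1)$;
\item the slits $K_j\times\{2j\}$, where $f_b(x,2j)=(f_j(x),2j+1)$.
\end{itemize}
The sheet $X\times\{r\}$ contains at most one copy of each $K_{a,e}$ and one further slit, which misses $C$. So the slits $K_b$ and $f_b(K_b)$ are pairwise disjoint and locally finite. Let $Y$ be the complement of their union. Since $X\times\bbN$ is metrizable, there are open sets $N_b\supset K_b$, contained in the domains of the $f_b$, such that the sets $N_b$ and $f_b(N_b)$ are all pairwise disjoint.

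Let $c_b$ be the value of $y$ on $K_b$, and put
\[
N_b^\pm=N_b\cap\{\pm(y-c_b)>0\},\qquad D_b=N_b^-\cup K_b^\circ\cup N_b^+ .
\]
The set $D_b$ is open in $X\times\bbN$. Define $M$ by attaching each $D_b$ to $Y$, using the inclusion on $N_b^-$ and the map $f_b$ on $N_b^+$. Then $M$ is covered by the open sets $Y$ and $D_b$, and the $D_b$ are pairwise disjoint in $M$. In particular $M$ is second countable.

To check that $M$ is Hausdorff, it suffices to separate a point $z\in K_b^\circ$ from a point $w\in Y$. In $X\times\bbN$, the point $w$ differs from both $z$ and $f_b(z)$. So there are neighborhoods $V\subset D_b$ of $z$ and $V'\subset Y$ of $w$ such that $V'$ misses $V\cup f_b(V)$. Their images in $M$ are disjoint.

The attaching maps are isomorphisms of dual pairs, and there are no triple overlaps. So $M$ is a dual pair that satisfies (1). It is full because $Y$ is dense in each fiber of $X\times\bbN$.

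\emph{Step 5: the fibers.}
Fix $i\in I$ and $m\in M_i$. For a component $F$ of $\varphi_i^{-1}(m)\subset X$, let $F_r=(F\times\{r\})\cap Y$. This set is nonempty and connected by Lemma~\ref{lem:separation}. The fiber of $M$ over $m$ consists of the sets $F_r$ and of the points of the $K_b^\circ$ that lie over $m$.

Let $z$ be such a point, with $z\in F\times\{r\}$ and $f_b(z)\in F'\times\{r'\}$. A short arc in the fiber of $D_b$ that crosses $K_b^\circ$ at $z$ joins $z$ to $F_r$ on one side and to $F'_{r'}$ on the other. By Step 2, these arcs join $F_r$ to $F_{r+1}$ for all $F$ and $r$. By Step 3, they join $F_{2j}$ to $F'_{2j+1}$ for some $j$ whenever a local automorphism carries a point of $F$ into $F'$. Since $X$ is linked over $M_i$, the fiber of $M$ over $m$ is connected.
\end{proof}

\section{The Converse of the Characteristic Leaf Correspondence}\label{sec:main}

This section contains the main result. It has two parts: a dual pair induces an anti-equivalence, and every anti-equivalence is induced by a dual pair. We state both and comment on them before giving the proofs.

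\subsection{Statements}

\begin{theorem}[\textbf{Holonomy Correspondence}]\label{thm:direct}
Let $M$ be a full dual pair with connected fibers between $M_1$ and $M_2$. Then $\dim M_1\equiv\dim M_2\pmod 2$. Whenever $\dim M_1+2k=\dim M_2+2l$, the germs induced by the Legendrian bisections of $M^{[k,l]}$ lie in a unique anti-equivalence $\calE^{k,l}(M)$ from $M_1^{[k]}$ to $M_2^{[l]}$.
\end{theorem}

\begin{theorem}[\textbf{Converse}]\label{thm:converse}
Let $M_1$ and $M_2$ be Jacobi manifolds of positive dimension, and let $\calE$ be an anti-equivalence from $M_1^{[k]}$ to $M_2^{[l]}$. Then there is a full dual pair $M$ with connected fibers between $M_1$ and $M_2$ such that $\calE^{k,l}(M)=\calE$.
\end{theorem}

Together with Lemma~\ref{lem:atlas}, the two theorems give the statement in the Introduction. They also show that if it holds for one pair $(k,l)$, then it holds for every pair with matching dimensions.

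\begin{remark}
Theorem~\ref{thm:direct} refines the Characteristic Leaf Correspondence. An anti-equivalence matches the orbits of the two pseudogroups, and hence the leaves of $M_1$ and $M_2$. For $\calE^{k,l}(M)$ it matches the leaf of $\varphi_1(x)$ with the leaf of $\varphi_2(x)$, which is the bijection of \cite[Theorem 5.4]{BSTV}. It contains a germ of an anti-isomorphism between any two points on matched leaves of the stabilizations. Stabilization does not change transverse structures, so this gives \cite[Theorem 5.14]{BSTV}.
\end{remark}

\begin{remark}\label{rem:sign}
Multiplication by $-1$ on the line bundle is an anti-isomorphism of any Jacobi manifold with itself. So the prefix ``anti'' may be dropped from the criterion for duality. It cannot be dropped in the Poisson case of the next theorem.
\end{remark}

\begin{theorem}\label{thm:categories}
Theorems~\ref{thm:direct} and~\ref{thm:converse} also hold in the following settings.
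\begin{enumerate}
\item Real analytic Jacobi manifolds and dual pairs, with real analytic Hamiltonians $\lambda_t$.
\item Holomorphic Jacobi manifolds and dual pairs, with $\bbC$ in place of $\bbR$ and with holomorphic Hamiltonians depending smoothly on a real time. Here the dimensions are unrestricted.
\item Smooth Poisson manifolds of dimension at least two and symplectic dual pairs. Here $M^{[k]}=M\times T^*\bbR^k$, Hamiltonians are functions, and bisections are Lagrangian.
\end{enumerate}
\end{theorem}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
The spaces $\ker T\wt\varphi_1$ and $\ker T\wt\varphi_2$ are each other's orthogonal. So the restrictions of $\omega$ to them have the same kernel, and their dimensions have the same parity. This is the first claim. The dual pair $M^{[k,l]}$ is full and has connected fibers. By Proposition~\ref{prop:bisections}, the maps induced by its Legendrian bisections form an atlas. Now apply Lemma~\ref{lem:atlas}.
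\end{proof}

The proof of Theorem~\ref{thm:converse} rests on two lemmas. The first produces local pieces, and the second removes the stabilization.

\begin{lemma}\label{lem:linked}
Let $\calE$ be an anti-equivalence from $N_1$ to $N_2$. There is a disjoint union $X$ of dual pairs that maps onto $N_1$ and $N_2$, is linked over both, and all of whose Legendrian bisections induce germs in $\calE$.
\end{lemma}

\begin{proof}
For each $\psi\in\calE$, Proposition~\ref{prop:local}(1) gives a dual pair $X_\psi$ and a bisection $\Lambda_\psi$, through a point $x_\psi$, that induces $\psi$ at $\varphi_1(x_\psi)$. Shrink them so that all germs induced by $\Lambda_\psi$ lie in $\calE$, and so that every point of $X_\psi$ is $\sim_1$-related to a point of $\Lambda_\psi$. By Proposition~\ref{prop:bisections}(3), every bisection of $X_\psi$ then induces germs in $\Ham_2\calE\subset\calE$. Let $X=\bigsqcup_{\psi\in\calE}X_\psi$. It maps onto $N_1$ and $N_2$.

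We show that $X$ is linked over $N_1$. By Propositions~\ref{prop:bisections}(2) and~\ref{prop:local}(2), every point of $X$ is carried to some $x_\psi$ by a local automorphism. Two elements of $\calE$ with the same source differ by an element of $\Ham_2$. So it suffices to join $x_\psi$ to $x_{h_1\psi}$ by a chain, where $h_t$ is the germ at the target of $\psi$ of the flow of some $\lambda_t$, $t\in[0,1]$.

Fix $t$. For $t'$ close to $t$, the flow of $\wt\varphi_2^*\lambda$ from time $t$ to time $t'$ is defined near $x_{h_t\psi}$. By~\eqref{eq:flows}, it moves this point within its $\sim_1$-class, and it carries $\Lambda_{h_t\psi}$ to a bisection that induces $h_{t'}\psi$. By Proposition~\ref{prop:local}(2), a local automorphism carries the new point to $x_{h_{t'}\psi}$. So the class of $x_{h_t\psi}$ modulo chains is locally constant in $t$, and hence constant. The same argument with the flows of $\wt\varphi_1^*\lambda$ shows that $X$ is linked over $N_2$.
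\end{proof}

\begin{lemma}\label{lem:cancel}
Let $X$ be a full dual pair between $M_1^{[k]}$ and $M_2^{[l]}$. There is a full dual pair $Y$ between $M_1$ and $M_2$ such that:
\begin{enumerate}
\item over each point of $Y$ there is a point of $Y^{[k,l]}$ with a neighborhood isomorphic to an open subset of $X$;
\item if the $i$-th leg of $X$ has connected fibers, then $Y$ is linked over $M_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\wt\varphi_i=(\chi_i,\kappa_i)$, where $\chi_i$ takes values in $\wt M_i$. Then $\kappa=(\kappa_1,\kappa_2)$ is an equivariant Poisson map to the symplectic vector space $S=T^*\bbR^k\times T^*\bbR^l$. The Hamiltonian vector fields of the components of $\kappa$ commute, and $T\kappa$ maps them to a basis of $S$. So they span an $\bbR^\times$-invariant foliation $\calF$ of $\wt X$. The components of $\kappa$ commute with all functions of $\chi_1$ and $\chi_2$, so $\chi_1$ and $\chi_2$ are constant along $\calF$. Since $\wt X=X\times_{M_1}\wt M_1$ via $\chi_1$, the foliation $\calF$ is the lift of a foliation of $X$ of the same dimension.

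Cover $X$ by countably many foliation boxes $O_a$ with plaque spaces $Y_a$. Put $\wt Y_a=Y_a\times_{M_1}\wt M_1$. The fibers of the projection $\varrho_a:\wt O_a\to\wt Y_a$ are the plaques of $\calF$. The functions that are constant along $\calF$ are those that commute with $\kappa$, so they are closed under the bracket. Hence $\wt Y_a$ inherits a homogeneous Poisson structure, and
\[
(\varrho_a,\kappa):\wt O_a\to\wt Y_a\times S
\]
is an equivariant Poisson local diffeomorphism. It follows that $\wt Y_a$ is symplectic. The maps $\chi_i$ descend to $\wt Y_a$, and they satisfy~\eqref{eq:dual} there because the maps $\wt\varphi_i$ satisfy it on $\wt O_a$. So $Y=\bigsqcup_aY_a$ is a full dual pair with property (1).

At a point of $O_a\cap O_b$, the change of plaque space is a local automorphism of $Y$. Under the hypothesis of (2), the map $X\to M_i$ is a composition of two surjective submersions with connected fibers, so its fibers are connected. Given two points of $Y$ over $m\in M_i$, lift them to $X$ and join the lifts by a path over $m$. Subdivide the path so that each part lies in one box, and project the parts. This gives a chain.
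\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Apply Lemma~\ref{lem:linked} and then Theorem~\ref{thm:gluing} to $N_1=M_1^{[k]}$ and $N_2=M_2^{[l]}$. This gives a full dual pair $X$ with connected fibers between $N_1$ and $N_2$, all of whose Legendrian bisections induce germs in $\calE$. Lemma~\ref{lem:cancel} gives a dual pair $Y$ that is linked over $M_1$ and $M_2$. Applying Theorem~\ref{thm:gluing} to $Y$, we obtain a full dual pair $M$ with connected fibers between $M_1$ and $M_2$.

Over each point of $M$ there is a point of $M^{[k,l]}$ with a neighborhood isomorphic to an open subset of $X$. A bisection through that point induces a germ that lies in both $\calE^{k,l}(M)$ and $\calE$. The leaves of $M_1^{[k]}$ are the preimages of the leaves of $M_1$, so the sources of these germs meet every leaf. By Lemma~\ref{lem:atlas}, $\calE^{k,l}(M)=\calE$.
\end{proof}

\begin{remark}[\textbf{Disconnected fibers}]
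The proofs also decide the existence of full dual pairs when connectedness is required of one leg only, as in \cite[Remark 5.7]{BSTV}, or of neither. Let $M_1$ and $M_2$ have positive dimension. A full dual pair exists if and only if, for some $k$ and $l$, there are local anti-isomorphisms $\psi_a$ whose domains cover $M_1^{[k]}$ and whose images cover $M_2^{[l]}$. One in which $\varphi_1$ has connected fibers exists if and only if, in addition, all the $\psi_a\psi_b^{-1}$ can be taken Hamiltonian. Necessity is Proposition~\ref{prop:bisections}. For sufficiency, let $\calA$ be the set of germs of the $\psi_a$, and run the construction with $\calE=\Ham_2\calA$. The proof that $X$ is linked over $N_1$ used only $\Ham_2\calE\subset\calE$ and $\calE\calE^{-1}\subset\Ham_2$. Theorem~\ref{thm:gluing} is then applied with $I=\emptyset$ or $I=\{1\}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:categories}]
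The proofs in Sections~\ref{sec:ham} and~\ref{sec:main} use only flows, the inverse function theorem, the theorems of Frobenius and Darboux, and formula~\eqref{eq:spray}. They use no cut-off functions. The manifold built in Theorem~\ref{thm:gluing} is glued from open subsets of $X$ by local automorphisms, so it belongs to the same category as $X$, whatever the regularity of $y$. The following points remain.

(1) In Proposition~\ref{prop:bisections}, the path from $\ell$ to $\ell'$ can be taken piecewise analytic.

(2) Contact dual pairs are defined by~\eqref{eq:dual}, with $\bbC^\times$ as structure group. Formula~\eqref{eq:spray} is holomorphic. It defines a holomorphic dual pair, because its real part is the same formula for the real Poisson structure $4\operatorname{Re}\pi$. Lemma~\ref{lem:linear} holds over $\bbC$. The fibers of $\varphi_1$ and $\varphi_2$ have real dimension at least two even when a leg is a point, so Theorem~\ref{thm:gluing} always applies.

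(3) Omit the $\bbR^\times$-action everywhere. In Proposition~\ref{prop:bisections}, use symplectic Darboux coordinates and drop the coordinate $u$. There the closed form $\beta_t$ has a primitive near $\psi_t(m)$ that depends smoothly on $t$, by the Poincar\'e lemma. The fibers of $\varphi_1$ and $\varphi_2$ now have dimensions $\dim M_2$ and $\dim M_1$, which are at least two by hypothesis.
\end{proof}

\section{Regular Jacobi Manifolds and Dimension Zero}\label{sec:examples}

This section computes the invariant for regular Jacobi manifolds. It then treats the one case that Theorem~\ref{thm:converse} leaves out.

\subsection{Regular Jacobi Manifolds}

Let $M$ be \emph{regular}, meaning that all its leaves have the same dimension. They are then all l.c.s.\ or all contact, and we call this the \emph{type} of $M$. Let $Q_m$ be the germ of the space of plaques at $m$. In the l.c.s.\ case, the leaves carry flat connections on $L$, so $L$ descends to a line bundle $\widehat Q_m$ over $Q_m$. In the contact case, let $\widehat Q_m$ be the double cover of $Q_m$ given by the orientations of $L$.

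A path from $m$ to $m'$ in a leaf gives a bundle isomorphism $\widehat Q_m\to\widehat Q_{m'}$, which we call its \emph{extended holonomy}. On a complete transversal these maps form the \emph{extended holonomy pseudogroup}. An \emph{equivalence} of two such pseudogroups is a set of germs of bundle isomorphisms that satisfies Definition~\ref{def:equiv}, with extended holonomies in place of Hamiltonian germs.

\begin{theorem}\label{thm:regular}
Two regular Jacobi manifolds of positive dimension are dual if and only if they have the same type and codimension, and their extended holonomy pseudogroups are equivalent.
\end{theorem}

In codimension zero the extended holonomy pseudogroup is a subgroup of $\bbR^\times$ or of $\bbZ/2$. This gives the following.

\begin{corollary}\label{cor:transitive}
Two connected contact manifolds are dual if and only if both or neither are coorientable. Two connected l.c.s.\ manifolds of positive dimension are dual if and only if their flat connections have the same monodromy group in $\bbR^\times$.
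\end{corollary}

\begin{example}
Let $M_1$ be a Poisson manifold whose symplectic leaves are the fibers of a surjective submersion onto a manifold $B$ of positive dimension. Then $M_1$ is dual to $B$ with the zero bracket on the trivial line bundle. The variation of the leafwise symplectic forms plays no role.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Stabilization preserves the type, the codimension and the extended holonomy. Either condition in the statement implies that the two manifolds have the same type and codimension. So we may assume this, and we may assume that their dimensions are equal.

In the l.c.s.\ case, a local frame of $L$ that is parallel along the leaves is central, so the bracket is Poisson in that frame. By Darboux's theorem with parameters, the local model is $\bbR^d\times\bbR^{2r}$ with the Poisson bracket of the second factor. In the contact case the local model is $\bbR^d\times\bbR^{2r+1}$ with the standard contact bracket of the second factor. A germ of an isomorphism or anti-isomorphism from $m$ to $m'$ induces an isomorphism $\widehat Q_m\to\widehat Q_{m'}$, which we call its \emph{transverse part}. We claim the following.
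\begin{enumerate}[label=(\alph*)]
\item For $m\in M_1$ and $m'\in M_2$, every isomorphism $\widehat Q_m\to\widehat Q_{m'}$ is the transverse part of a germ of an anti-isomorphism.
\item A germ of an isomorphism of $M_i$ is Hamiltonian if and only if its transverse part is an extended holonomy.
\end{enumerate}

For (a), work in the models, and let $\gamma$ be the given germ of a diffeomorphism of $\bbR^d$. In the l.c.s.\ case, the isomorphism acts on sections by $f\mapsto c\cdot(f\circ\gamma)$, where $c$ is a nowhere zero function on $\bbR^d$. Use the map $(z,q,p)\mapsto(\gamma(z),q,-p/c(z))$ with conformal factor $c$. In the contact case, take the product of $\gamma$ with a contactomorphism that preserves or reverses the coorientation, as needed, and compose with $-1$ as in Remark~\ref{rem:sign}.

For (b), the transverse part of a Hamiltonian flow is the extended holonomy of its trajectory. Every extended holonomy is the transverse part of a Hamiltonian germ, as one sees by moving inside successive plaques. So it remains to treat a germ that fixes the origin of the model and has trivial transverse part. It has the form $(z,w)\mapsto(z,g_z(w))$, where the $g_z$ are symplectomorphisms or coorientation preserving contactomorphisms.

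The family $g_{tz}$ deforms this germ to the one given by $g_0$. Conjugation by dilations deforms $g_0$ to a linear map; in the contact case we use the weighted dilations from the proof of Proposition~\ref{prop:bisections}. This linear map is symplectic, or conformally symplectic with positive factor, so it can be joined to the identity. The velocity of the resulting isotopy is tangent to the leaves, and it is symplectic or contact on each of them. Hence it is Hamiltonian near the origin, by the Poincar\'e lemma with parameters in the first case and automatically in the second. This proves (b).

By (b), the transverse parts of an anti-equivalence form an equivalence of the extended holonomy pseudogroups. Conversely, given such an equivalence, take all germs of anti-isomorphisms whose transverse parts belong to it after composition with extended holonomies. By (a) and (b) they form an anti-equivalence. Now apply Theorems~\ref{thm:direct} and~\ref{thm:converse}.
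\end{proof}

\subsection{Dimension Zero}

If $M_2$ has dimension zero, then a dual pair with connected fibers splits as a disjoint union over the points of $M_2$. So we may assume that $M_2$ is a point.

Call a class in $H^2(S;\bbR)$ \emph{embedded} if it is Poincar\'e dual to $\sum_jT_jN_j$, where $T_j\in\bbR$ and the $N_j$ are the components of a properly embedded cooriented submanifold $N\subset S$ of codimension two. The essential point is that the $N_j$ are disjoint.

\begin{theorem}\label{thm:point}
A Jacobi manifold is dual to a point if and only if it is isomorphic to a connected symplectic manifold $(S,\Omega)$ whose class $[\Omega]$ is embedded.
\end{theorem}

For complete Reeb flows the corresponding condition is that $[\Omega]$ be a multiple of an integral class, by the Boothby--Wang theorem~\cite{BW} and its extension in~\cite{GrGr}. Without completeness, circles of different lengths can occur in the same dual pair.

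\begin{example}
Every product symplectic form on $S^2\times S^2$ has embedded class, because the diagonal and the antidiagonal are disjoint and their classes span $H^2$.

Now let $S=\bbC\bbP^1\times\bbC\bbP^2$, let $\xi,\eta$ be the standard generators of $H^2(S;\bbZ)$, and let $[\Omega]=a\xi+b\eta$. Suppose that $[\Omega]=\sum_jT_je_j$, where the $e_j$ are dual to disjoint submanifolds. Then $e_ie_j=0$ for $i\ne j$. Since $[\Omega]^3\neq0$, some $e_1=p\xi+q\eta$ has $e_1^3=3pq^2\xi\eta^2\ne0$. Multiplication by $e_1$ is then injective on $H^2$. So all other $e_j$ vanish, and $a/b$ is rational.

Thus for irrational $a/b$ the manifold $S$ is not dual to a point. On the other hand, $S$ is dual to $\bbR^2$ by Corollary~\ref{cor:transitive}, and $\bbR^2$ is the stabilization of a point. By Theorem~\ref{thm:direct}, $S$ is anti-equivalent to the threefold stabilization of a point. So Theorem~\ref{thm:converse} fails in dimension zero.
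\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $M$ be a full dual pair with connected fibers between $S$ and a point. The map $\wt\varphi_2$ is a nowhere zero homogeneous function $\tau$, and it determines a contact form $\alpha$ on $M$. By~\eqref{eq:dual}, the fibers of $\varphi_1$ are the Reeb orbits. The function $\tau$ is constant on the fibers of $\wt\varphi_1$, so it descends to a central frame of the line bundle of $S$. We have $\rmd\alpha=\varphi_1^*\Omega$ for a symplectic form $\Omega$, and in this frame the bracket of $S$ is the Poisson bracket of $\pm\Omega$. The sign is irrelevant by Remark~\ref{rem:sign}. The manifold $S$ is connected because $M$ is.

Conversely, let $(S,\Omega)$ be connected and symplectic. Suppose that $\varphi_1:M\to S$ is a surjective submersion with connected one-dimensional fibers, and that $\alpha$ is a $1$-form that is nowhere zero on the fibers and satisfies $\rmd\alpha=\varphi_1^*\Omega$. Then $M$ is a full dual pair with connected fibers between $S$ and a point. So we must show that such an $(M,\alpha)$ exists exactly when $[\Omega]$ is embedded.

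\emph{Necessity.} The set $U\subset S$ of points with compact fiber is open, because the fibers are connected. Over $U$, the period $T$ of the Reeb flow is locally constant by Stokes' theorem, so $M|_U$ is a principal circle bundle. Let $C=S\setminus U$.

We claim that $\varphi_1$ has a section near $C$. Choose a locally finite cover of $S$ by open sets $O_a$, sections $\sigma_a$ defined near their closures, and a subordinate partition of unity $\chi_a$. For $m\in C$, the fiber over $m$ is an interval with the affine structure given by $\alpha$. The points $\sigma_a(m)$ with $m\in\overline{O_a}$ lie in a compact segment of this interval, and that segment lies in a flow box of the Reeb field. In this box the barycenter $\sum_a\chi_a\sigma_a$ defines a smooth section near $m$. Its germ at a point of $C$ does not depend on the box, since any two boxes differ by a translation near the segment in question. These germs form a section over the closed set $C$ of the sheaf of sections of $\varphi_1$. By paracompactness it extends to a neighborhood of $C$ \cite[Th\'eor\`eme II.3.3.1]{Go}. This proves the claim.

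Choose a section of the complex line bundle associated with $M|_U$ that is transverse to zero and agrees with this section near $C$. Its zero set $N$ is a properly embedded cooriented submanifold of $S$ of codimension two. Normalizing, we obtain a section $\sigma$ of $\varphi_1$ over $S\setminus N$. The form $\sigma^*\alpha$ is a primitive of $\Omega$ on $S\setminus N$. Its integral over a shrinking meridian of $N$ at $z$ tends to $\pm T(z)$, with a sign that does not depend on $z$. By Stokes' theorem, the integral of $\Omega$ over any closed oriented surface transverse to $N$ is, up to a global sign, the intersection number with $N$ weighted by $T$. So $[\Omega]$ is embedded.

\emph{Sufficiency.} Let $[\Omega]$ be dual to $\sum_jT_jN_j$. After discarding components and changing coorientations, we may assume that all $T_j>0$. Choose disjoint, locally finite open tubular neighborhoods $U_j$ of the $N_j$, and smaller closed tubes $U_j'\subset U_j$. Let $P_j\to U_j$ be the pull-back of the unit normal bundle of $N_j$, regarded as a principal $\bbR/T_j\bbZ$-bundle. It has a tautological section $\sigma_j$ over $U_j\setminus N_j$. Choose a connection form $\alpha_j$ with $\sigma_j^*\alpha_j=0$ outside $U'_j$. For one of the two directions of the circle action, its curvature $\Omega_j$ is $T_j$ times a Thom form of $N_j$. Hence $\Omega=\sum_j\Omega_j+\rmd\beta$ for some $1$-form $\beta$ on $S$.

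Let $O=S\setminus\bigcup_jU'_j$. Choose a positive function $\epsilon$ on $O$ such that $\epsilon<T_j/2$ on $O\cap U_j$. Glue the strip $\{(m,u)\in O\times\bbR:|u|<\epsilon(m)\}$ to the bundles $P_j$ by the maps $(m,u)\mapsto u\cdot\sigma_j(m)$. In the resulting manifold $M$, the fibers over the $U_j$ are circles and the other fibers are intervals. Each fiber lies in one of the pieces, so $M$ is Hausdorff. The forms $\rmd u+\beta$ and $\alpha_j+\beta$ agree on the overlaps, and they define the required form $\alpha$.
\end{proof}

\appendix

\section{Lagrangian Complements}\label{app}

This appendix proves the fact of linear algebra used in Proposition~\ref{prop:bisections}.

\begin{lemma}\label{lem:linear}
Let $V$ be an $n$-dimensional subspace of a real or complex symplectic vector space $E$ of dimension $2n$. The Lagrangian complements of $V$ form a nonempty connected open subset of the Lagrangian Grassmannian.
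\end{lemma}

\begin{proof}
Openness is clear. Put $K=V\cap V^\perp$, and write $V=K\oplus V'$ and $V^\perp=K\oplus W'$. The spaces $V'$ and $W'$ are symplectic, mutually orthogonal and of the same dimension. The space $K$ is Lagrangian in $(V'\oplus W')^\perp$; let $K'$ be a Lagrangian complement of it there. So
\[
E=K\oplus K'\oplus V'\oplus W'.
\]
For each anti-symplectic isomorphism $g:V'\to W'$, the space $K'\oplus\operatorname{graph}(g)$ is a Lagrangian complement of $V$. These spaces form a nonempty connected family, because the symplectic group is connected.

Let $\ell$ be any Lagrangian complement of $V$. It is also a complement of $V^\perp$. Since $\ell\cap K=0$, we have $\ell+K^\perp=E$, so $\ell$ projects onto $K'$. The kernel $\ell\cap K^\perp$ of this projection maps isomorphically to a Lagrangian subspace of $V'\oplus W'$. That subspace meets $V'$ and $W'$ only in zero, so it is the graph of some $g$ as above. The symplectic maps that multiply the four summands of $E$ by $\epsilon,\epsilon^{-1},1,1$ preserve $V$. As $\epsilon\to0$, they deform $\ell$ to $K'\oplus\operatorname{graph}(g)$.
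\end{proof}

\end{document}
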